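# Gated stochastic quantum hydrodynamics: exponential accuracy for Bose gases of any size over algebraically long times

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stochastic quantum hydrodynamics (SQHD) describes an interacting Bose gas by complex density and phase fields driven by noise. Its exactness rests on an assumption about boundary terms, and its stable linearized version is accurate only to leading order in the fluctuations. We introduce a nonlinear lattice scheme in which the coupling is turned off in any cell whose stochastic fields grow too large. The scheme is well posed for all times, conserves the mean atom number, and allows the density to vanish. For a closed, locally condensed gas with $n$ atoms per cell, we prove that it reproduces normally ordered correlation functions with an error of order $\exp(-cn/Q)$. Here $Q$ is an explicit polynomial in the time, the hopping and the linear response of the condensate. The number of cells does not enter, and the initial state may be mixed and correlated. For stable condensates the error stays below every power of $1/n$ up to times that grow as a power of $n$. The same estimate gives a rigorous error bound for finite samples of unmodified SQHD trajectories.

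## I. Introduction

Hydrodynamics replaces the many-body state of a quantum fluid by a few fields, so that the cost of a simulation grows only with the volume. The difficulty is to keep this economy while retaining quantum correlations, and to know how large the resulting error is.

Simmons, Pillay and Kheruntsyan [1] used the positive-$P$ representation [2] to obtain two such theories. The first, SQHD, is exact provided that certain boundary terms vanish. In practice its trajectories eventually spike [3,4], and its validity is judged by inspecting the simulation. The second, linearized SQHD (LSQHD), does not spike. However, it stops at the Bogoliubov level, leaves the mean-field density uncorrected, and is singular where that density vanishes.

Other phase-space methods make different compromises. The truncated Wigner method and its corrections [5] are expansions in the inverse occupation. Stochastic wave functions [6] are exact, but their variance bounds grow exponentially with the total atom number. Drift gauges [7] suppress spikes at the price of a fluctuating weight. Recent neural gauges [8] are trained on moment equations, which provide necessary conditions for correctness.

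Rigorous results come from the theory of mean-field limits. Expansions to all orders [9–11] and exponential bounds on the number of excitations [12] are known for a condensate of fixed extent. In a fixed box, an error growing only linearly in time has been obtained at Bogoliubov order [13]. Bogoliubov dynamics has been derived for volumes that are small compared with a power of the density [14]. With the thermodynamic limit taken first, Hartree dynamics has been established on bounded time intervals [15].

We therefore ask whether a stochastic hydrodynamics of a closed gas can be accurate beyond all orders, at any volume, and past the logarithmic time allowed by the usual Gronwall estimates. We show that a local modification of SQHD achieves all three at large cell occupation.

Several ingredients have precedents. Cutting off the coefficients of a stochastic equation is a standard device, and a related one is used in dynamically stabilized complex Langevin simulations [16]. Hierarchies of centered moments appear in Ref. [10], and exponential accuracy from truncation at a high order appears in semiclassical analysis [17]. Our quantum estimate uses Hepp's fluctuation picture [18] and moving spatial weights of the kind developed in Refs. [19,20]. The new step is a saturating function of a weighted quasiparticle number, which closes the hierarchy locally and for long times.

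## II. Gated quantum hydrodynamics: stochastic formulation

As in Ref. [1], the contact interaction $g>0$ is regularized on a $d$-dimensional cubic lattice of spacing $\Delta x$. The lattice is a box of $M$ sites with open or periodic boundaries, and $|x-y|$ is the graph distance. We choose a reference density $\bar\rho$, measure time in units of $\hbar/g\bar\rho$, and write

$$
\hat\Psi(\mathbf r_x)=\sqrt{\bar\rho}\,\hat a_x,\qquad [\hat a_x,\hat a_y^\dagger]=\varepsilon\delta_{xy},\qquad \varepsilon=\frac1n=\frac1{\bar\rho\,\Delta x^d}.
$$

The density operator obeys $i\varepsilon\,\partial_t\hat\varrho=[\hat H,\hat\varrho]$, with

$$
\hat H=\sum_{x,y}h_{xy}(t)\,\hat a_x^\dagger\hat a_y+\frac12\sum_x\hat a_x^{\dagger2}\hat a_x^2. \tag{1}
$$

The Hermitian matrix $h(t)$ is continuous in time. It contains an arbitrary on-site potential and nearest-neighbor hopping with $\sum_{y\ne x}|h_{xy}|\le J$.

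We denote the two positive-$P$ fields by $z_{x+}=\Psi_x$ and $z_{x-}=\tilde\Psi_x$, and use indices $i=(x,\pm)$. For any such pair we set $|z_x|=\max_\pm|z_{x\pm}|$. The *gate* at site $x$ is

$$
\chi_x=\begin{cases}1,&|z_x|\le2,\\ 3-|z_x|,&2<|z_x|<3,\\ 0,&|z_x|\ge3.\end{cases}
$$

Replacing $g$ by $g\chi_x^2$ in both the drift and the noise gives the Itô equations

$$
\begin{aligned}
d\Psi_x&=-i\big[(h\Psi)_x+\chi_x^2\tilde\Psi_x\Psi_x^2\big]dt+\sqrt{-i\varepsilon}\,\chi_x\Psi_x\,dW_{x+},\\
d\tilde\Psi_x&=i\big[(h^*\tilde\Psi)_x+\chi_x^2\Psi_x\tilde\Psi_x^2\big]dt+\sqrt{i\varepsilon}\,\chi_x\tilde\Psi_x\,dW_{x-}.
\end{aligned}\tag{2}
$$

The $W_i$ are independent real Wiener processes, and a star denotes entrywise complex conjugation. The gated terms are bounded and globally Lipschitz. Equation (2) therefore has a unique solution for all times, and its moments remain finite if they are finite initially.

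For the hydrodynamic form, take $(h\Psi)_x=V_x\Psi_x-J_0\sum_{y\sim x}(\Psi_y-\Psi_x)$, where $y\sim x$ runs over neighbors, and put $z_{x\pm}=\sqrt{\rho_x}\,e^{\pm iS_x}$. Itô's formula gives

$$
\begin{aligned}
d\rho_x={}&-2J_0\sum_{y\sim x}\sqrt{\rho_x\rho_y}\,\sin(S_y-S_x)\,dt+\sqrt{-i\varepsilon}\,\chi_x\rho_x\,(dW_{x+}+i\,dW_{x-}),\\
dS_x={}&\Big\{J_0\sum_{y\sim x}\Big[\sqrt{\rho_y/\rho_x}\,\cos(S_y-S_x)-1\Big]-V_x-\chi_x^2\big(\rho_x-\tfrac\varepsilon2\big)\Big\}dt\\
&-\tfrac12\sqrt{i\varepsilon}\,\chi_x\,(dW_{x+}-i\,dW_{x-}),
\end{aligned}\tag{3}
$$

with $|z_x|^2=|\rho_x|e^{2|\mathrm{Im}S_x|}$. We call this scheme *gated SQHD*. Setting $\chi_x=1$ recovers the lattice form of SQHD.

The density equation is a continuity equation with a bounded noise amplitude, so the mean atom number is conserved exactly. Where the density vanishes one uses Eq. (2), which has no singularity there.

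Some modification of SQHD is needed for the ensemble averages to exist. Appendix E shows that, without the gate, the estimator of first-order coherence can fail to be integrable at every $t>0$.

## III. Accuracy of gated stochastic quantum hydrodynamics

### A. Assumptions and error bound

Let $\psi(t)$ solve the Gross–Pitaevskii equation

$$
i\dot\psi_x=(h\psi)_x+|\psi_x|^2\psi_x
$$

on $[0,T]$, with $T\ge1$. Define the fluctuations $\delta_{x+}=\Psi_x-\psi_x$ and $\delta_{x-}=\tilde\Psi_x-\psi_x^*$. Their operator counterparts are $\hat\delta_{x+}=\hat a_x-\psi_x$ and $\hat\delta_{x-}=\hat\delta_{x+}^\dagger$. We write $\langle\cdot\rangle$ for quantum expectations and $\mathbb E$ for stochastic ones.

We make three assumptions.

1. The reference density bounds the mean-field density: $|\psi_x(t)|\le1$ for all $x$ and all $t\le T$.
2. The initial state is locally condensed. With $\hat b_x=\hat a_x-\psi_x(0)$, there is an $A\ge1$ such that $\langle\exp(\hat b_x^\dagger\hat b_x/A\varepsilon)\rangle\le2$ for every $x$.
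3. The initial fields are independent of the noise, reproduce the normally ordered moments of that state, and obey $\mathbb E\exp(|\delta_x(0)|^2/4A\varepsilon)\le8$.

Assumption 2 concerns single cells and places no restriction on correlations between them. It covers coherent states, as well as Bogoliubov ground and thermal states with a bounded number of noncondensed atoms per cell. Assumption 3 can always be met once assumption 2 holds (Appendix B).

The linearized drift is

$$
\mathcal L=-i\sigma_3\mathcal M,\qquad
\mathcal M=\begin{pmatrix}h+2|\psi|^2&\psi^2\\ \psi^{*2}&h^*+2|\psi|^2\end{pmatrix},\qquad
\sigma_3=\begin{pmatrix}1&0\\0&-1\end{pmatrix}. \tag{4}
$$

Let $R(t,s)$ be its propagator, which is the propagator of LSQHD in field variables. We define

$$
\Lambda=\sup_{s,t\in[0,T]}\max_i\sum_j|R_{ij}(t,s)|,\qquad \Gamma=(1+J)T,\qquad Q=A\,\Lambda^{6d+8}\,\Gamma^{d^2+2d+3}. \tag{5}
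$$

**Theorem.** *There is a constant $c>0$, depending only on $d$, with the following property. Suppose that assumptions 1–3 hold and that*

$$
K=\Big\lfloor\frac{c}{\varepsilon Q}\Big\rfloor\ge12 .
$$

*Let $f$ be a product of $k\le K/2$ fields $z_i$ at arbitrary sites, and let $:\!\hat f\!:$ be the corresponding normally ordered operator. Then, for all $t\le T$, the solution of Eq. (2) satisfies*

$$
\big|\langle:\!\hat f\!:\rangle_t-\mathbb Ef(z(t))\big|\le2^ke^{-K},\qquad \mathbb E|f(z(t))|^2\le4^k. \tag{6}
$$

*At each site, the probability that $\chi_x$ differs from one at any time in $[0,T]$ is at most $e^{-K}$.*

This is our main result. Neither the systematic error nor the bound on the sampling variance involves $M$.

Below, $C$ and $c'$ denote positive constants that depend only on $d$. They may change from line to line and do not depend on $c$, which is chosen last. In particular, any quantity bounded below by $c'\Gamma/\varepsilon Q$ can be made larger than any prescribed multiple of $K\Gamma$.

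### B. Comparison of the quantum and stochastic moments

Set $u=1/(120\Lambda^2T)$. Under the hypotheses of the theorem, the following two estimates hold for all sites and all $t\le T$. They are proved in Appendices C and D.

**Lemma 1.** *The stochastic fields obey $\mathbb E|\delta_x(t)|^K\le u^K$ and $\mathbb P(\sup_{t\le T}|\delta_x|>u)\le e^{-K}$.*

**Lemma 2.** *The quantum state obeys $|\langle\hat\delta_{i_1}\cdots\hat\delta_{i_k}\rangle_t|\le u^k$ for $k\le K$.*

Since $|z_x|\le1+|\delta_x|$, Lemma 1 and Hölder's inequality give the second bound in Eq. (6). Lemma 1 also gives the statement about the gate. It remains to bound the systematic error.

Let $f$ now be any polynomial in $\delta$. Wick's theorem applied to the commutator with $\hat H$ gives $\frac{d}{dt}\langle:\!f\!:\rangle=\langle:\!\mathcal Gf\!:\rangle$, where

$$
\mathcal G=\sum_i\big[(\mathcal L\delta)_i+F_i\big]\partial_i+\frac\varepsilon2\sum_iD_i\partial_i^2, \tag{7}
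$$

$$
F_{x\pm}=\mp i\big(2\psi_{x\pm}\delta_{x+}\delta_{x-}+\psi_{x\mp}\delta_{x\pm}^2+\delta_{x\pm}^2\delta_{x\mp}\big),\qquad D_{x\pm}=\mp i(\psi_{x\pm}+\delta_{x\pm})^2 .
$$

Here $\psi_{x+}=\psi_x$ and $\psi_{x-}=\psi_x^*$. Itô's formula gives the same equation with a defect:

$$
\frac{d}{dt}\mathbb Ef=\mathbb E\,\mathcal Gf+\mathbb E\sum_{x,\pm}(\chi_x^2-1)\,D_{x\pm}\Big(z_{x\mp}\partial_{x\pm}+\frac\varepsilon2\partial_{x\pm}^2\Big)f. \tag{8}
$$

We apply these identities to products of the linear forms

$$
\eta_{i,\tau}(t)=\sum_jR_{ij}(\tau,t)\,\delta_j,\qquad \tau\in[0,T].
$$

Their explicit time dependence cancels the term $\mathcal L\delta$ in Eq. (7). The family also contains the fields themselves, because $\eta_{i,t}(t)=\delta_i$.

Let $e_k(t)$ be the largest absolute difference between the normally ordered quantum average and the stochastic average of a product of $k$ such forms. Then $e_0=0$ and $e_k(0)=0$. The two lemmas give

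$$
e_k\le2(\Lambda u)^k\qquad(k=K-1,\,K). \tag{9}
$$

Now take $1\le k\le K-2$. The defect at site $x$ vanishes unless $|\delta_x|>1$. On that event,

$$
|z_x|^3\le8|\delta_x|^{K-k+1},\qquad |z_x|^2\le4|\delta_x|^{K-k+2}.
$$

By Hölder's inequality, Lemma 1 and $\varepsilon K\le1$, the total defect is at most $(8k+2\varepsilon k^2)\Lambda^ku^K\le10k(\Lambda u)^K$. Counting the monomials in $F$ and $D$ then yields

$$
e_k(t)\le\int_0^t\!\Big[k\Lambda(3e_{k+1}+e_{k+2})+\frac{\varepsilon k(k-1)}2\Lambda^2(e_{k-2}+2e_{k-1}+e_k)+10k(\Lambda u)^K\Big]ds. \tag{10}
$$

Put $a=3\Lambda u=1/(40\Lambda T)$, and compare $e_k$ with

$$
E_k(t)=40T\,3^{-K}\big(ae^{t/T}\big)^k .
$$

Equation (9) shows that $e_k\le E_k$ at the two highest orders. If we substitute $E$ for $e$ in the integrand of Eq. (10), its three terms are bounded by $kE_k/T$ times

$$
\frac e{10},\qquad 3200\,\varepsilon K\Lambda^4T^3,\qquad \frac14,
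$$

respectively. The second number is at most $3200c$. For small $c$ the three numbers sum to less than one, whereas $\dot E_k=kE_k/T$. Hence there is no first time at which any $e_k$ with $k\le K-2$ reaches $E_k$.

We conclude that $e_k\le E_k\le3^{1-K}\le e^{-K}$ for $1\le k\le K$, where the last step uses $K\ge12$. A product of $k$ fields $z_i=\psi_i+\delta_i$ expands into $2^k$ products of fluctuations, with coefficients of modulus at most one. This proves the theorem. ∎

### C. Consequence for the ungated equations

Drive SQHD and gated SQHD with the same initial data and the same noise. By pathwise uniqueness, they coincide until a gate first acts. A union bound and Chebyshev's inequality give the following result.

**Corollary.** *Under the hypotheses of the theorem, fix $f$, $t\le T$ and $q\in(0,1)$, and draw $N_s$ independent ungated trajectories. With probability at least $1-q-N_sMe^{-K}$, all of them obey $|z_x|\le2$ at every site throughout $[0,T]$, and their sample mean $\bar f$ satisfies*

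$$
\big|\bar f-\langle:\!\hat f\!:\rangle_t\big|\le2^k\Big(e^{-K}+\frac1{\sqrt{qN_s}}\Big). \tag{11}
$$

In this regime, the sample mean of a positive-$P$ simulation can thus be trusted without any assumption about boundary terms. This holds for exponentially large lattices and samples, and even when the ensemble mean does not exist.

## IV. Physical observables

The one-body density matrix and the density–density correlation function satisfy

$$
\begin{aligned}
\Big|G^{(1)}(x,y,t)/\bar\rho-\mathbb E\big[\sqrt{\rho_x\rho_y}\,e^{-i(S_x-S_y)}\big]\Big|&\le4e^{-K},\\
\Big|G^{(2)}(x,y,t)/\bar\rho^2-\mathbb E[\rho_x\rho_y]\Big|&\le16e^{-K},
\end{aligned}\tag{12}
$$

at every separation. The normalized functions $g^{(1)}$ and $g^{(2)}$ are exponentially accurate wherever the densities are bounded away from zero.

Reference [1] points out a discrepancy between the two linearized treatments. LSQHD conserves the atom number but gives no correction to the density. The stochastic Bogoliubov method gives a correction but lets the atom number grow. In the gated scheme, the single estimator $\mathbb E\rho_x$ conserves the total exactly and contains the quantum corrections to every order in $\varepsilon$.

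## V. Examples and comparisons with existing methods

### A. Arbitrary flows and quantum shock waves

Every bounded mean-field solution has $\Lambda\le C\Gamma^{d/2}e^T$ (Appendix A). Hence

$$
Q\le CA\,\Gamma^{4d^2+6d+3}\,e^{(6d+8)T}. \tag{13}
$$

At fixed $A$, $J$ and $T$, the error is exponentially small in $1/\varepsilon$, uniformly in the volume. It stays below every power of $\varepsilon$ for $T\le s\ln(1/\varepsilon)$ with $s<1/(6d+8)$. This includes unstable flows, vortices and dark solitons.

It also includes the geometry of Ref. [1], where a localized bump is released on a uniform one-dimensional background of scaled density $\rho_{\rm bg}$. The quantity

$$
\sum_{x,y}\psi_x^*h_{xy}\psi_y+\frac12\sum_x\big(|\psi_x|^2-\rho_{\rm bg}\big)^2
$$

is conserved, and both of its terms are nonnegative. The density is therefore bounded independently of the time and of the ring length, and $\bar\rho$ can be chosen accordingly.

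In terms of $\gamma=mg/\hbar^2\bar\rho$ and the healing length $l_h=\hbar/\sqrt{mg\bar\rho}$, one has $\varepsilon=\sqrt\gamma\,l_h/\Delta x$ and $J=(l_h/\Delta x)^2$. For a fixed time and a fixed number of grid points per healing length, the error is exponentially small in $1/\sqrt\gamma$.

### B. Stable condensates

Let $h$ be constant, and let $\psi=e^{-i\mu t}\phi$ be a stationary solution with

$$
0\le\mathcal M-\mu\le C(1+J).
$$

The upper bound holds when the potential is at most comparable to the bandwidth and the interaction energy. The lower bound is energetic stability. It holds for every positive $\phi$ when the hopping is that of Eq. (3), and hence for uniform, trapped and disordered mean-field ground states. The quantum state need not be stationary. An interaction quench of a uniform ideal condensate is one example.

In this case $\Lambda\le C\Gamma^{1+d/2}$ (Appendix A), so that

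$$
Q\le CA\,\Gamma^{\,p_d},\qquad p_d=4d^2+12d+11. \tag{14}
$$

At fixed $A$ and $J$, take $T=\varepsilon^{-s}$ with $0<s<1/p_d$. Then $K$ grows at least in proportion to $\varepsilon^{-(1-sp_d)}$. The scheme is therefore accurate beyond all orders for algebraically long times, at any volume.

### C. Comparisons

Uncoupled cells ($h=0$) in coherent states with $\psi_x(0)=1$ give a solvable comparison. For $x\ne y$, the exact coherence is

$$
g^{(1)}(x,y,t)=\exp\!\big[2(\cos\varepsilon t-1)/\varepsilon\big]=1-\varepsilon t^2+\tfrac12\varepsilon^2t^4+O(\varepsilon^3).
$$

The LSQHD expression of Ref. [1] gives $1-\varepsilon t^2$, so its error is a power of $\varepsilon$. The ungated SQHD average does not exist. The gated average has an error that is exponentially small in $1/\varepsilon$. The same example shows that the power $1/\varepsilon$ in our bound on the gate probability cannot be improved (Appendix E).

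Unlike the expansions of Refs. [9–11], Eq. (6) is uniform in the volume, and it requires only two complex fields per site rather than further equations at each order. Unlike the long-time and large-volume results of Refs. [13–15], it is not confined to mean-field or Bogoliubov order. Those works treat continuum models, which our lattice theorem does not cover.

## VI. Conclusions

We have shown that a local gate on the coupling makes SQHD well posed while preserving its continuity equation. The resulting error is exponentially small in the cell occupation and independent of the volume. It is controlled by the linear response of the condensate, so stable condensates can be followed for algebraically long times. The same bound justifies finite samples of the original equations.

The result has definite limits. It compares the continuous-time stochastic equations with the lattice Hamiltonian, and does not include errors from time stepping or spatial discretization. It is asymptotic in the cell occupation, and we have not optimized the constants or the exponents in $Q$. In particular, it does not certify the simulations of Ref. [1], which have mean occupations below two. No numerical tests are reported here. Natural next problems are to find the optimal time exponent and to reach the continuum limit at fixed coupling.

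## Appendix A: Bounds on the linear response

The diagonal of $h$ can be removed by time-dependent phase rotations at each site. These leave $\Lambda$, the gate and the assumptions unchanged. We therefore take $h_{xx}=0$, except when discussing stationary states.

The norm $\max_i\sum_j|X_{ij}|e^{|x_i-x_j|}$ is submultiplicative. For $X=\mathcal L$ it is at most $\kappa=eJ+3$. Hence

$$
\sum_j|R_{ij}(t,s)|\,e^{|x_i-x_j|}\le e^{\kappa|t-s|}\le e^{3\Gamma}, \tag{A1}
$$

and $1\le\Lambda\le e^{3\Gamma}$. With $\ell=3\Gamma$, Hölder's inequality gives

$$
\sum_j|R_{ij}(t,s)|\,e^{|x_i-x_j|/\ell}\le e\Lambda. \tag{A2}
$$

Since $\mathcal M$ is Hermitian, $R(s,t)=\sigma_3R(t,s)^\dagger\sigma_3$. The same bounds therefore hold for column sums.

Split a row sum at distance $\ell$. Use the Cauchy–Schwarz inequality inside this distance and Eq. (A1) outside it. This gives

$$
\Lambda\le C\Gamma^{d/2}\sup_{s,t}\|R(t,s)\|_2, \tag{A3}
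$$

where $\|\cdot\|_2$ is the operator norm on $\ell^2$. The Hermitian part of $\mathcal L$ contains only the $\psi^2$ terms and has norm at most one. Thus $\|R\|_2\le e^T$, which proves Eq. (13).

For a stationary state, pass to the rotating frame. There $\mathcal M_0=\mathcal M-\mu$ is constant and $(\delta,\mathcal M_0\delta)$ is conserved by the linear flow. If $\mathcal M_0\ge0$, then

$$
\|\dot\delta\|_2^2=\|\mathcal M_0\delta\|_2^2\le\|\mathcal M_0\|_2\,(\delta,\mathcal M_0\delta)\le\|\mathcal M_0\|_2^2\,\|\delta(0)\|_2^2 .
$$

Hence $\|R\|_2\le1+\|\mathcal M_0\|_2T\le C\Gamma$, which proves Eq. (14).

Finally, let $\phi>0$. The matrix $h-\mu+\phi^2$ has nonpositive off-diagonal entries and the positive null vector $\phi$, so it is nonnegative by the Perron–Frobenius theorem. The matrix $\mathcal M_0$ consists of two copies of it plus $\phi^2\left(\begin{smallmatrix}1&1\\1&1\end{smallmatrix}\right)$. It is therefore nonnegative too.

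## Appendix B: Initial states

For a coherent state we take $\delta(0)=0$. In general we use the canonical positive-$P$ distribution [2]. Draw $\alpha$ from the Husimi distribution of the state, draw independent circular Gaussians $\xi_x$ with $\mathbb E|\xi_x|^2=\varepsilon$, and set

$$
\Psi=\alpha+\xi,\qquad \tilde\Psi=(\alpha-\xi)^* .
$$

The Gaussian factor $e^{-\varepsilon ss'}$ in the generating function converts antinormal ordering into normal ordering, so the moments are correct.

In the number basis of $\hat b_x$ one finds, for $0<s<1$,

$$
\mathbb E\exp\!\big(s|\alpha_x-\psi_x(0)|^2/\varepsilon\big)=\big\langle(1-s)^{-1-\hat b_x^\dagger\hat b_x/\varepsilon}\big\rangle. \tag{B1}
$$

For $s=1/2A$ this is at most 4 by assumption 2, while $\mathbb Ee^{s|\xi_x|^2/\varepsilon}\le2$. Assumption 3 follows from $|\delta_x|^2\le2|\alpha_x-\psi_x|^2+2|\xi_x|^2$.

For a Gaussian state with $\langle\hat b_x^\dagger\hat b_x\rangle\le\varepsilon\bar n$, the left side of Eq. (B1) is at most 2 when $s=c'/(1+\bar n)$. Assumption 2 then holds with $A=C(1+\bar n)$.

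## Appendix C: Fluctuations of the stochastic fields

Here we prove Lemma 1. Write Eq. (2) as

$$
d\delta=(\mathcal L\delta+F^\chi)\,dt+\sigma\,dW,
$$

where $\sigma$ is diagonal and $|\sigma_i|\le3\sqrt\varepsilon$. If $|\delta_x|\le1$, then $\chi_x=1$ and $|F_x^\chi|\le4|\delta_x|^2$. Otherwise $|F_x^\chi|\le27+1+3|\delta_x|$. In both cases

$$
|F^\chi_x|\le31\min(|\delta_x|,|\delta_x|^2). \tag{C1}
$$

Variation of constants gives

$$
\delta(t)=R(t,0)\,m(t)+\int_0^tR(t,s)F^\chi(s)\,ds,\qquad m(t)=\delta(0)+\int_0^tR(0,s)\,\sigma\,dW. \tag{C2}
$$

The real and imaginary parts of each component of the stochastic integral have quadratic variation at most $9\varepsilon\Lambda^2T$. The exponential martingale inequality and assumption 3 imply

$$
\mathbb P\Big(\sup_{t\le T}|m_i|>y\Big)\le12\exp\!\Big(-\frac{y^2}{144A\varepsilon\Lambda^2T}\Big).
$$

Fix a site $o$, and set $b=u/8$ and $\kappa'=\kappa+124$. Consider the event that

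$$
\sup_{t\le T}|m_y(t)|\le\frac b\Lambda\Big(1+e^{|y-o|-\kappa'T}\Big)\quad\text{for all }y. \tag{C3}
$$

The threshold grows exponentially beyond a distance $\kappa'T\le C\Gamma$. Summing over $y$, we find that Eq. (C3) fails with probability at most $C\Gamma^de^{-Z}$, where

$$
Z=\frac{b^2}{144A\varepsilon\Lambda^4T}\ge\frac{c'\Gamma}{\varepsilon Q}.
$$

We claim that on the event (C3),

$$
|\delta_x(t)|<2b+v_x(t),\qquad v_x(t)=2b\,e^{|x-o|-\kappa'(T-t)}, \tag{C4}
$$

for all $x$ and all $t\le T$. By Eq. (A1), the first term in Eq. (C2) is at most $b+v_x(t)/2$. In particular, the claim holds at $t=0$.

Up to a first violation, Eq. (C1) gives $|F_y^\chi|\le496b^2+62v_y$. Here we used $\min\{\alpha+\beta,(\alpha+\beta)^2\}\le4\alpha^2+2\beta$ for $\alpha,\beta\ge0$. The integral in Eq. (C2) is then at most

$$
496\Lambda Tb^2+\frac{62}{\kappa'-\kappa}\,v_x(t)<b+\frac{v_x(t)}2 .
$$

So no violation occurs. At $x=o$, Eq. (C4) gives $|\delta_o|<4b=u/2$. Thus

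$$
\mathbb P\Big(\sup_{t\le T}|\delta_o|>u/2\Big)\le C\Gamma^de^{-Z}. \tag{C5}
$$

A rough moment bound controls the exceptional event. The drift is bounded linearly in $\delta$, with row sums at most $J+34$. The initial data and the martingale $\int\sigma\,dW$ have $L^{2K}$ norms at most $C\sqrt{A\varepsilon TK}\le C$. Gronwall's inequality gives $\max_x\|\delta_x(t)\|_{L^{2K}}\le e^{C\Gamma}$. Hence

$$
\mathbb E|\delta_o|^K\le(u/2)^K+e^{CK\Gamma}\big(C\Gamma^de^{-Z}\big)^{1/2}.
$$

We have $\ln(1/u)\le C\Gamma$, and for small $c$ the exponent $Z$ exceeds any prescribed multiple of $K\Gamma$. The right side is then at most $u^K$, and the probability in Eq. (C5) is at most $e^{-K}$. ∎

## Appendix D: Fluctuations of the quantum field

Here we prove Lemma 2. By assumption 2, all moments of the total atom number are finite. Both $\hat H$ and quadratic Hamiltonians preserve this property, which justifies the differentiations below.

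Write $\|\hat X\|=\langle\hat X^\dagger\hat X\rangle^{1/2}$. For modes with $[\hat c_x,\hat c_y^\dagger]=\varepsilon\delta_{xy}$ and $\hat n_x=\hat c_x^\dagger\hat c_x$, and for any product $\hat X$ of $p$ creation and annihilation operators,

$$
\|\hat X\|^2\le\max_x\langle(\hat n_x+\varepsilon p)^p\rangle,\qquad
\hat n_x^p\le(2\varepsilon p)^p+2^p\,\hat c_x^{\dagger p}\hat c_x^p. \tag{D1}
$$

Both inequalities follow in the occupation basis, the first with the help of Hölder's inequality. The shift $\varepsilon p$ is not needed if $\hat X$ contains only annihilation operators.

### 1. A rough bound on the local density

Let $p=\lfloor1/2A\varepsilon\rfloor$. For small $c$ we have $p\ge2K$. Initially, a product of $j$ operators $\hat b_y$ with $1\le j\le p$ has squared norm at most $2\,j!\,(A\varepsilon)^j\le1$. Therefore $\|\hat a_{y_1}\cdots\hat a_{y_p}\|\le2^p$ at $t=0$.

Fix $x$, put $q_y=e^{-|y-x|/\Gamma}$, and define

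$$
\Phi(t)=\sum_{y_1,\dots,y_p}q_{y_1}\cdots q_{y_p}\,\|\hat a_{y_1}\cdots\hat a_{y_p}\|_t^2 .
$$

This is the expectation of a function of the site occupations, so the interaction does not contribute to its derivative. The hopping contributes $p$ terms, each containing the matrix $[h,q]$, and

$$
|[h,q]_{yy'}|\le\frac2\Gamma\,|h_{yy'}|\sqrt{q_yq_{y'}} .
$$

The Cauchy–Schwarz inequality gives $\dot\Phi\le(2pJ/\Gamma)\Phi$. Hence $\|\hat a_x^p\|_t^2\le\Phi(t)\le(C\Gamma^d)^p$ for $t\le T$. By Eq. (D1), every product of $p$ operators $\hat\delta_i$ has norm at most $(C\Gamma^d)^{p/2}$.

### 2. The Bogoliubov interaction picture

Write $\hat H=\hat H_2+\hat V$, where

$$
\hat V=\sum_x\Big(\psi_x^*\,\hat\delta_{x-}\hat\delta_{x+}^2+\psi_x\,\hat\delta_{x-}^2\hat\delta_{x+}+\tfrac12\hat\delta_{x-}^2\hat\delta_{x+}^2\Big)
$$

and $\hat H_2$ is at most quadratic. From now on we work in the interaction picture of $\hat H_2$. In this picture

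$$
\hat\delta_i(t)=\sum_jR_{ij}(t,0)\,\hat b_j,\qquad \hat b_{y+}=\hat b_y,\quad \hat b_{y-}=\hat b_y^\dagger, \tag{D2}
$$

and the state evolves under $\hat V$ alone. Let $\hat\nu_y=\hat b_y^\dagger\hat b_y$. Inverting Eq. (D2), and using the rough bound together with Eq. (D1), gives

$$
\langle\hat\nu_y^p\rangle_t\le\nu_*^p,\qquad \nu_*=C\Lambda^2\Gamma^d\ge1. \tag{D3}
$$

The task is to replace $\nu_*$ by a small number.

### 3. A saturating functional

Fix a site $o$, and define

$$
w_y(t)=\frac1{1+e^{|y-o|/\ell-\lambda(T-t)}},\qquad \hat N=\sum_yw_y\hat\nu_y,\qquad \varphi(N)=\frac1{1+e^{(r^2-N)/\theta}} .
$$

The parameters $\lambda$, $r$ and $\theta\ge4\varepsilon$ are fixed below. The weights obey

$$
\dot w_y=-\lambda w_y(1-w_y),\qquad w_y\le e^{|y-y'|/\ell}w_{y'},\qquad w_o\ge\tfrac12 .
$$

We shall bound

$$
\frac d{dt}\langle\varphi(\hat N)\rangle=\Big\langle\varphi'(\hat N)\sum_y\dot w_y\hat\nu_y\Big\rangle+\frac i\varepsilon\big\langle[\hat V,\varphi(\hat N)]\big\rangle. \tag{D4}
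$$

Expand $\hat V$ by Eq. (D2) into monomials $\hat b_{j_1}\cdots\hat b_{j_k}$ with $k=3,4$, at sites $y_1,\dots,y_k$. Each monomial maps an occupation state $\mathbf n$ to a multiple of one shifted state $\mathbf n'$. We use three facts about this transition.

- Its amplitude is at most $\prod_a\zeta_{y_a}$, where $\zeta_y=(\nu_y+4\varepsilon)^{1/2}$ may be evaluated in either state.
- It changes $N$ by at most $\varepsilon\sum_aw_{y_a}\le\theta$. Since $|\varphi''|\le\varphi'/\theta$, it changes $\varphi$ by at most $e\,\varepsilon\,\varphi'(N)\sum_aw_{y_a}$. Again, $N$ may be evaluated in either state.
- Positivity of the state gives $|\varrho_{\mathbf{nn}'}|\le(\varrho_{\mathbf{nn}}+\varrho_{\mathbf n'\mathbf n'})/2$.

Let $s_{xy}$ be the sum of the moduli of the four entries of $R(t,0)$ that connect $x$ and $y$. The commutator term in Eq. (D4) is then bounded by

$$
C\sum_{k=3,4}\ \sum_{x,y_1,\dots,y_k}\Big(\prod_as_{xy_a}\Big)\Big(\sum_aw_{y_a}\Big)\Big\langle\varphi'(\hat N)\prod_a\hat\zeta_{y_a}\Big\rangle .
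$$

Use $\prod_a\zeta_{y_a}\le k^{-1}\sum_{a'}\zeta_{y_{a'}}^k$. For $a\ne a'$, replace $w_{y_a}$ by $w_{y_{a'}}$ at the cost of a factor $e^{(|x-y_a|+|x-y_{a'}|)/\ell}$. Sum over the other $y$'s with the row bound (A2), and over $x$ with the column bound. The result is at most

$$
C\Lambda^4\Big\langle\varphi'(\hat N)\sum_yw_y\big(\hat\zeta_y^3+\hat\zeta_y^4\big)\Big\rangle .
$$

It follows that $\frac d{dt}\langle\varphi\rangle\le\langle\varphi'\hat B\rangle$, where

$$
B=C_1\Lambda^4\sum_yw_y\big(\varepsilon^{3/2}+\nu_y^{3/2}+\nu_y^2\big)-\lambda\sum_yw_y(1-w_y)\,\nu_y. \tag{D5}
$$

The constant $C_1\ge1$ does not depend on $\lambda$, $r$ or $\theta$. All operators that remain commute with one another.

In the terms containing $\nu_y^{3/2}+\nu_y^2$, split $w_y=w_y^2+w_y(1-w_y)$. The first part sums to at most $N^{3/2}+N^2$. We choose $\lambda=8C_1\Lambda^4\nu_*$, so that the negative term in Eq. (D5) dominates the second part wherever $\nu_y\le4\nu_*$. With this choice,

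$$
\sum_yw_y\le C(\ell\lambda T)^d\le\Omega\equiv C_2\Lambda^{6d}\Gamma^{d(d+2)},
$$

where $C_2\ge1$. We obtain

$$
B\le C_1\Lambda^4\Big[\varepsilon^{3/2}\Omega+N^{3/2}+N^2+2\sum_yw_y\,\nu_y^2\,\mathbf 1(\nu_y>4\nu_*)\Big]. \tag{D6}
$$

Now fix

$$
r=\frac1{\max(240,14C_1)\,\Lambda^4T},\qquad \theta=4A\varepsilon\Omega,\qquad Y=\frac{r^2}\theta\ge\frac{c'\Gamma}{\varepsilon Q}.
$$

For small $c$ we have $K\le Y\le p$. In particular $\varepsilon\le\theta\le r^2$, and so $\varepsilon^{3/2}\Omega\le r^3$.

The saturation of $\varphi$ gives, for every $N\ge0$,

$$
\varphi'(N)\big(r^3+N^{3/2}+N^2\big)\le7rY\big[\varphi(N)+e^{-Y}\big]. \tag{D7}
$$

For $N\le2r^2$, this follows from $\varphi'\le\varphi/\theta$. For $N>2r^2$, use $\varphi'\le e^{(r^2-N)/\theta}/\theta$. The resulting upper bound decreases with $N$, and it is at most $7rYe^{-Y}$ at $N=2r^2$.

For the last term in Eq. (D6), Eq. (D3) gives $\langle\hat\nu_y^2\,\mathbf 1(\hat\nu_y>4\nu_*)\rangle\le16\nu_*^24^{-p}$. Its contribution to $\langle\varphi\rangle$, integrated over $[0,T]$, is at most

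$$
CT\Lambda^4\nu_*^2\,\frac\Omega\theta\,4^{-p}\le Cp^24^{-p}\le Ce^{-Y}.
$$

Here we used $\Omega/\theta\le p$ and $T\Lambda^8\Gamma^{2d}\le Q/A\le4p$.

Initially, assumption 2 and Jensen's inequality give $\langle\varphi\rangle_0\le e^{-Y}\langle e^{\hat N/\theta}\rangle_0\le2e^{-Y}$. Combining these estimates with $7C_1\Lambda^4r\le1/2T$, we find

$$
\langle\varphi\rangle_t\le Ce^{-Y}+\frac Y{2T}\int_0^t\big(\langle\varphi\rangle_s+e^{-Y}\big)\,ds .
$$

Gronwall's inequality yields $\langle\varphi\rangle_t\le Ce^{-Y/2}$ for $t\le T$.

### 4. Moments

If $\nu_o>2r^2$, then $N>r^2$ and $\varphi>1/2$. This event therefore has probability at most $Ce^{-Y/2}$. The Cauchy–Schwarz inequality and Eq. (D3) give

$$
\langle\hat\nu_o^K\rangle\le(2r^2)^K+C\nu_*^Ke^{-Y/4}\le(3r^2)^K .
$$

The last step holds for small $c$, because $\ln(\nu_*/r^2)\le C\Gamma$.

The site $o$ was arbitrary, and $\varepsilon K\le\theta Y=r^2$. For $k\le K$, Eqs. (D1) and (D2) finally give

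$$
|\langle\hat\delta_{i_1}\cdots\hat\delta_{i_k}\rangle|\le\Lambda^k(3r^2+\varepsilon K)^{k/2}\le(2\Lambda r)^k\le u^k .
$$

This proves Lemma 2. ∎

## Appendix E: Ungated trajectories in uncoupled cells

The broad tails of the single-mode problem are well known [3,4]. We record the precise statement used above.

Take $h=0$, $\chi=1$ and $\Psi(0)=\tilde\Psi(0)=1$. Then $\rho=e^X$, where $X=\sqrt{-i\varepsilon}\,W_++\sqrt{i\varepsilon}\,W_-$ is a planar Brownian motion, and

$$
\ln|\Psi(t)|=\int_0^t\mathrm{Im}\,e^{X(s)}\,ds+\tfrac12\big[\mathrm{Re}X(t)-\mathrm{Im}X(t)\big].
$$

Divide $[0,t]$ into thirds. Consider the path that moves linearly from $0$ to $i\pi/2$, then linearly to $L+i\pi/2$, and then rests. By the Cameron–Martin formula, $X$ stays within $1/2$ of this path with probability at least $c_1e^{-c_2L^2}$. On that event, $\ln|\Psi(t)|\ge c_3e^L-c_4$. The positive constants $c_1,\dots,c_4$ depend only on $\varepsilon$ and $t$.

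Letting $L\to\infty$ gives $\mathbb E|\Psi(t)|=\infty$. Different cells are independent, so $\mathbb E|\tilde\Psi_x\Psi_y|=\infty$ for $x\ne y$ and every $t>0$.

In the gated scheme, the gate must have acted by time $T$ if $\mathrm{Re}X(T)>\ln4$. Since $\mathrm{Re}X(T)$ is Gaussian with variance $\varepsilon T$, this has probability at least $e^{-C/\varepsilon}$ for $\varepsilon\le1\le T$.
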